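\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Bessel models in depth zero]{Restrictions of depth zero representations of unitary groups: a simple proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the restriction problem for unitary groups posed in [GGP]. The local conjecture made there predicts that exactly one member of a generic $L$-packet has a Bessel model, and identifies that member by root numbers. Gan, Gross and Prasad tested the conjecture in [GGP2]. Their result in arbitrary rank, [GGP2, Theorem 3.3], treats the depth zero supercuspidal packets of DeBacker and Reeder [DR] attached to sums of tame characters. It says that the predicted member has a unique Bessel model. This is the theorem we reprove; the low rank examples of [GGP2] are independent of it.

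\vskip 10pt

The proof in [GGP2] obtains a branching law for finite general linear groups from Bernstein--Zelevinsky derivatives, and transfers it modulo $2$ to unitary groups by Shintani descent. It also uses the multiplicity one theorem of [AGRS] and a reduction of Bessel models to codimension one. A second approach to the finite branching law is due to Reeder [R], who lets the finite field grow and extracts a leading term. His result was applied to $p$-adic orthogonal groups in [GR], and his method was carried over to finite unitary groups by Liu and Wang [LW], [W]. Shi [Sh1, Sh2] has extended it to spherical varieties, using $\ell$-adic sheaves. Finally, Beuzart-Plessis [BP] has proved the conjecture for tempered packets of $p$-adic unitary groups, by local trace formulae and endoscopy.

\vskip 10pt

We give a proof which uses only linear algebra and the first properties of Deligne--Lusztig characters, over one fixed finite field. It has three steps.

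\begin{enumerate}[(i)]
\item {\em Existence} (\S 3). The finite multiplicity in question is a number $d(n,m)$ which does not depend on the characters involved. The difference $d(n,m)-d(n-1,m-1)$ is itself a multiplicity, and so is non-negative. Hence $d(n,m)$ is at least the Whittaker multiplicity $d(n-m,0)=1$.
\vskip 5pt
\item {\em Uniqueness over the finite field} (\S 4). We may make two of the characters equal without changing $d(n,m)$. The Deligne--Lusztig character is then dominated by a parabolically induced one, and this gives $d(n,m)\leq 1$.
\vskip 5pt
\item {\em Uniqueness over the local field} (\S 5). Cuspidality kills all but one term of Mackey's formula.
\end{enumerate}

\vskip 5pt

Step (i) alone replaces \S\S 4--5 of [GGP2]. A reader who grants the general uniqueness of Bessel models, as is done there, has the whole proof at the end of \S 3. Steps (ii) and (iii) make that theorem unnecessary, and they also show that no other member of the packet has a Bessel model. There is no restriction on the characteristic or on the size of the residue field.

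\vskip 10pt
\noindent{\bf Acknowledgments:} The setting of \S 2, and the passage from a finite Bessel model to a $p$-adic one, come from [GGP2, \S 3]. Sorting a character sum by semisimple parts, as in Proposition \ref{P:match}, is the first step of Reeder's method. Formulae of that shape, with the constants evaluated, are in [R], [LW] and [Sh2]. Lemma \ref{L:lines} is a variant of [GGP, Theorem 15.1] and of its finite analogue in [LW]. Discarding double cosets by cuspidality is a standard device, used for Whittaker models in [DR]. The two inequalities in (i) and (ii), and the comparison of norms in Lemma \ref{L:two}, appear to be new.

\section{Depth zero supercuspidals}

In this section, we state the theorem and relate it to a question about finite groups.

\vskip 5pt

We begin with the Bessel subgroup of [GGP, \S 12], which makes sense for any separable quadratic extension $k/k_0$. Hermitian forms are linear in the first variable. Consider an orthogonal sum of hermitian spaces
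\begin{equation}\label{E:W}
W=W_0\oplus (kz_{-r}\oplus\cdots\oplus kz_r),\qquad \la z_i,z_j\ra=\delta_{i,-j},
\end{equation}
with $\dim W_0=m$ and $\dim W=n=m+2r+1$. Put
\[ V=W_0\oplus kz_0,\qquad X_i=kz_i\oplus\cdots\oplus kz_r\quad (i\geq 1). \]
Let $N$ be the unipotent radical of the stabilizer of the flag $X_r\subset\cdots\subset X_1$, and let $H=\U(W_0)\ltimes N$. The inclusion in $\U(W)$ and the projection $h\mapsto h_0$ to $\U(W_0)$ embed $H$ in $G=\U(W)\times\U(W_0)$. A nontrivial additive character $\psi$ of $k$ gives the character
\[ \nu(h)=\psi\Big(\sum_{i=1}^r\la hz_{i-1},z_{-i}\ra\Big) \]
of $H$. Up to conjugacy, $(H,\nu)$ does not depend on $\psi$.

\vskip 10pt

Suppose first that $k_0=\F_q$, and write $\U_n$ for $\U_n(\F_q)$. A list $\alpha=(\alpha_1,\dots,\alpha_n)$ of characters of $\U_1$ is a character of the diagonal torus $T_n=\U_1^n$. We call $\alpha$ {\em regular} if its entries are distinct, which forces $n\leq q+1$. For any $\alpha$, let
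\[ R(\alpha)=\epsilon_nR_{T_n}(\alpha),\qquad \epsilon_n=(-1)^{\lfloor n/2\rfloor}, \]
where $R_{T_n}(\alpha)$ is the virtual character of Deligne and Lusztig. Its dual is $R(\alpha^{-1})$. The inner product of $R(\alpha)$ and $R(\alpha')$ is the number of permutations carrying $\alpha$ to $\alpha'$ [DL, 6.8]. For regular $\alpha$, $R(\alpha)$ is an irreducible cuspidal representation [DL, 7.4, 8.3]. For virtual characters $\pi$ of $\U_n$ and $\sigma$ of $\U_m$, put
\[ b(\pi,\sigma)=\frac1{|H|}\sum_{h\in H}\pi(h)\sigma(h_0)\nu(h)^{-1},\qquad b(\alpha,\beta)=b(R(\alpha),R(\beta)). \]
For true representations, $b(\pi,\sigma)=\dim\Hom_H(\pi\otimes\sigma,\nu)$.

\vskip 10pt

Now let $k_0$ be a non-archimedean local field with residue field $\F_q$ and uniformizer $\varpi$. Let $k$ be its unramified quadratic extension, with ring of integers $A$ and $|\varpi|=q^{-2}$. We take $\psi$ trivial on $\varpi A$ but not on $A$.

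It is convenient to describe lattices by norms. By a {\em norm} $x$ on a hermitian space $E$ we mean an ultrametric norm, with nonzero values in $q^{\Z}$, which is self-dual:
\[ |v|_x=\max_{w\neq 0}\ |\la v,w\ra|/|w|_x. \]
Its {\em reduction} is the orthogonal sum $E_x=E_x^0\oplus E_x^1$ of the nondegenerate hermitian spaces
\[ E_x^a=\{v:|v|_x\leq q^{-a}\}/\{v:|v|_x<q^{-a}\} \]
over $\F_{q^2}$, with the forms $\varpi^{-a}\la\ ,\ \ra$. Let $K_x$ be the stabilizer of $x$ in $\U(E)$, and let $K_x^+$ be the kernel of its action on $E_x$.

\vskip 10pt

The Langlands parameter consists of distinct tame characters $\alpha_1,\dots,\alpha_n$ and distinct tame characters $\beta_1,\dots,\beta_m$ of $k^\times$. On $k_0^\times$, those in the list of even length restrict to $\omega_{k/k_0}$ and the others are trivial. Let $\mu$ be the unramified quadratic character of $k^\times$, and number the characters so that
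\[ \alpha_i\beta_j=\mu\quad\Longleftrightarrow\quad i=j\leq p. \]
Restriction to $A^\times$ gives regular lists $\alpha$ and $\beta$ of characters of $\F_{q^2}^\times/\F_q^\times\cong\U_1$. On this group, $\alpha_i\beta_j=1$ if and only if $i=j\leq p$.

Let $I\subset\{1,\dots,n\}$, with complement $I'$. Give $W$ an orthogonal basis with $\la v_i,v_i\ra=\varpi$ for $i\in I$ and $\la v_i,v_i\ra=1$ for $i\in I'$, and define a norm by
\[ \Big|\sum a_iv_i\Big|_x=\max_i\ |a_i|\cdot|\la v_i,v_i\ra|^{1/2}. \]
Then $K_x$ is the stabilizer of the lattice $\bigoplus Av_i$. Its quotient $K_x/K_x^+=\U(W_x^1)\times\U(W_x^0)$ has the cuspidal representation $\rho_x=R(\alpha_I)\otimes R(\alpha_{I'})$. In the same way, $J\subset\{1,\dots,m\}$ gives a space $W_0$, a norm $y$, and a representation $\rho_y=R(\beta_J)\otimes R(\beta_{J'})$. The packet of [DR] consists of the compactly induced representations
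\[ \pi_{I,J}={\rm ind}_{K_x\times K_y}^{G}(\rho_x\otimes\rho_y). \]
The {\em relevant} ones, for which $W$ has the form (\ref{E:W}), are those with $|I|\equiv|J| \bmod 2$.

The distinguished character $\chi$ of [GGP] puts $i$ in $I$ when $\prod_j\epsilon(\alpha_i\beta_j,\psi_0)=-1$, and similarly for $J$. Here $\psi_0$ is trivial on $k_0+\varpi A$ but not on $A$. A character of $k^\times/k_0^\times$ of conductor $f$ has root number $1$ [FQ, Theorem 3], so its twist by $\mu$ has root number $(-1)^{f-1}$ [T, (3.4.6)]. Thus $\epsilon(\alpha_i\beta_j,\psi_0)=-1$ exactly when $\alpha_i\beta_j=\mu$, and
\[ \pi_\chi=\pi_{I,J}\quad\text{with}\quad I=J=\{1,\dots,p\}. \]
The first assertion below is [GGP2, Theorem 3.3].

\begin{thm}\label{T:main}
We have
\[ \dim\Hom_H(\pi_\chi,\nu)=1. \]
For every other relevant $\pi_{I,J}$, we have $\Hom_H(\pi_{I,J},\nu)=0$.
\end{thm}

Transport $\rho_x\otimes\rho_y$ by conjugation to every pair of norms in the $G$-orbit of the given one. Then $\pi_{I,J}$ is the direct sum of these spaces, so
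\begin{equation}\label{E:mackey}
\Hom_H(\pi_{I,J},\nu)=\prod_{(x,y)}\Hom_{H\cap(K_x\times K_y)}(\rho_x\otimes\rho_y,\nu),
\end{equation}
where $(x,y)$ runs over the $G$-orbit modulo $H$.

Extend a norm $y$ from $W_0$ to $W$ by $|w+\sum a_iz_i|_y=\max(|w|_y,|a_{-r}|,\dots,|a_r|)$, and call $(x,y)$ {\em standard} if $x$ is this extension. The lattice $\bigoplus Az_i$ has an orthonormal basis. Hence standard pairs occur in (\ref{E:mackey}) if and only if $|I|=|J|$, and they then lie in one $H$-orbit. For a standard pair, $W_x^1=(W_0)_y^1$. The reduction of $H\cap(K_x\times K_y)$ is the product of $\U(W_x^1)$ and the Bessel subgroup for $(W_0)_y^0\subset W_x^0$, and $\nu$ reduces to the Bessel character. So the standard factor of (\ref{E:mackey}) has dimension
\begin{equation}\label{E:standard}
\dim\Hom_{\U_{|I|}}(R(\alpha_I)\otimes R(\beta_J),\CC)\cdot b(\alpha_{I'},\beta_{J'}).
\end{equation}
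For $\pi_\chi$, the first factor is $1$. To find a Bessel model, we have only to show that the second is positive.

\section{Branching laws for $\U_n(\F_q)$: existence}

In this section, $k_0=\F_q$. We need three more facts from [DL].

\begin{enumerate}[(a)]
\item {\em The character formula} [DL, 4.2]. Let $Q_n$ be the restriction of $R_{T_n}(1)$ to unipotent elements. For a Jordan decomposition $su$ in $\U_n$,
\[ R_{T_n}(\alpha)(su)=\sum_{t\in T_n,\ t\sim s}\alpha(t)\cdot\prod_{\zeta\in\U_1}Q_{n_\zeta}(u_\zeta). \]
Here $\sim$ denotes conjugacy, and $u_\zeta$ is the restriction of $u$ to the $\zeta$-eigenspace of $s$, which has dimension $n_\zeta$. The general formula takes this form because any two decompositions into orthogonal eigenlines of $s$ are conjugate under the centralizer of $s$.
\vskip 5pt
\item {\em Orthogonality of Green functions} [DL, 6.9]:
\[ \frac1{|\U_n|}\sum_{u\ {\rm unipotent}}Q_n(u)^2=\frac{n!}{(q+1)^n}. \]
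\item For regular $\alpha$, $R(\alpha)$ occurs exactly once in the Gelfand--Graev representation [DL, 10.7]. In other words, $b(\alpha,\emptyset)=1$ when $m=0$.
\end{enumerate}

\vskip 5pt

Let $\alpha$ and $\beta$ be arbitrary lists, of lengths $n$ and $m$. A {\em matching} is a subset of $\{1,\dots,n\}\times\{1,\dots,m\}$ on which both projections are injective. A {\em coincidence} is a pair $(i,j)$ with $\alpha_i\beta_j=1$.

\begin{prop}\label{P:match}
There are numbers $d(n,m)$, independent of $\alpha$ and $\beta$, such that
\[ b(\alpha,\beta)=\sum_M(-1)^{|M|}\,d(n-|M|,m-|M|), \]
where $M$ runs over the matchings, including the empty one, which consist of coincidences.
\end{prop}

\begin{proof}
Sort the elements of $H$ by the conjugacy class of their semisimple part $s$. By the Schur--Zassenhaus theorem we may take $s\in\U(W_0)$, and by (a) we may take $s\in T_m$. Let $n_\zeta$ be the multiplicity of $\zeta$ as an eigenvalue of $s$, and let $l=\sum_{\zeta\neq1}n_\zeta$. An element of $N$ commuting with $s$ preserves $(s-1)W\subset W_0$ and moves its vectors only by elements of $X_1$, so it fixes them. Hence
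\[ Z_H(s)=\prod_{\zeta\neq1}\U_{n_\zeta}\times H', \]
where $H'$ is the Bessel subgroup of $\U_{n-l}\times\U_{m-l}$. By (a) and (b), the class of $s$ contributes
\[ a(n-l,m-l)\cdot\frac{\prod_{\zeta\neq1}n_\zeta!}{(q+1)^l}\sum_{t\in T_n,\ t\sim s}\ \sum_{t'\in T_m,\ t'\sim s}\alpha(t)\beta(t') \]
to $\epsilon_n\epsilon_m b(\alpha,\beta)$, where
\[ a(n-l,m-l)=\frac1{|H'|}\sum_{u\in H'\ {\rm unipotent}}Q_{n-l}(u)Q_{m-l}(u_0)\nu(u)^{-1}. \]
We shall not need the value of this sum.

The number $\prod_{\zeta\neq1}n_\zeta!$ counts the matchings which pair the entries $\neq1$ of $t$ with equal entries of $t'$. So we may sum over matchings $L$, and then over the common value $\zeta\neq 1$ on each pair of $L$. Since $\sum_{\zeta\neq1}\alpha_i\beta_j(\zeta)=(q+1)\kappa_{ij}-1$, where $\kappa_{ij}$ is $1$ for a coincidence and $0$ otherwise, we get
\[ \epsilon_n\epsilon_m b(\alpha,\beta)=\sum_La(n-|L|,m-|L|)\prod_{(i,j)\in L}\Big(\kappa_{ij}-\frac1{q+1}\Big). \]
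Expand the products. The coefficient of $\prod_{(i,j)\in M}\kappa_{ij}$ is a sum over all matchings $L\smallsetminus M$ of the indices unused by $M$. It therefore depends only on $n-|M|$ and $m-|M|$, and we call it $\epsilon_{n-|M|}\epsilon_{m-|M|}\,d(n-|M|,m-|M|)$. Finally, $\epsilon_{n-l}\epsilon_{m-l}=(-1)^l\epsilon_n\epsilon_m$, because $n-m$ is odd.
\end{proof}

\begin{cor}\label{C:exist}
If $\alpha$ and $\beta$ are regular and have no coincidence, then $b(\alpha,\beta)\geq1$.
\end{cor}

\begin{proof}
We have $b(\alpha,\beta)=d(n,m)$, which is $1$ for $m=0$ by (c). If $m\geq1$, replace $\beta_1$ by $\alpha_1^{-1}$. The new list $\beta'$ is regular and has exactly one coincidence with $\alpha$. Since $R(\alpha)$ and $R(\beta')$ are true representations,
\[ 0\leq b(\alpha,\beta')=d(n,m)-d(n-1,m-1). \]
By induction, applied to the lists with $\alpha_1$ and $\beta_1$ deleted, $d(n-1,m-1)\geq1$.
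\end{proof}

By (\ref{E:standard}), this proves that $\pi_\chi$ has a Bessel model.

\vskip 10pt

\noindent{\bf Remark:} In characteristic $0$, the bound $\dim\Hom_H(\pi,\nu)\leq1$ holds for all irreducible smooth $\pi$, by [AGRS] and [GGP, \S 15]. With it, the proof of [GGP2, Theorem 3.3] is already complete. The next two sections do without it.

\section{Branching laws for $\U_n(\F_q)$: multiplicity one}

In this section, we show that $d(n,m)=1$.

\vskip 5pt

We first fix a way of writing unipotent elements, valid over both the finite and the local field. Choose $\lambda\in k$ with $\lambda+\bar\lambda=1$, taking $\lambda\in A$ in the local case. For vectors $v,w$ and a skew-adjoint operator $D$, put
\[ [v,w](u)=\la u,w\ra v-\la u,v\ra w,\qquad C(D)=(1+\lambda D)(1-\bar\lambda D)^{-1}. \]
Then $[v,w]=-[w,v]$ is skew-adjoint, and the Cayley transform $C(D)$ is unitary whenever it is defined. For a totally isotropic subspace $Y$, let $N_Y$ be the unipotent radical of its stabilizer. The sums of operators $[v,w]$ with $v\in Y$ and $w\in Y^\perp$ are exactly the skew-adjoint operators which lower the filtration $0\subset Y\subset Y^\perp\subset W$. The map $C$ carries them bijectively to $N_Y$, with inverse $g\mapsto(g-1)(\lambda+\bar\lambda g)^{-1}$. For $1\leq i\leq r$, we have $N_{X_i}\subset N$ and
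\begin{equation}\label{E:root}
\begin{aligned}
\nu(h)&=\psi(\la hz_{i-1},z_{-i}\ra)&&\text{for } h\in N_{X_i},\\
\nu(C[z_i,w])&=\psi(\la z_{i-1},w\ra)&&\text{for } w\in X_i^\perp.
\end{aligned}
\end{equation}
For the rest of this section, $k_0=\F_q$.

\begin{lemma}\label{L:lines}
Let $\Pi$ be parabolically induced to $\U_n$ from a representation $\xi\otimes\tau$ of $\GL_1(\F_{q^2})\times\U_{n-2}$, where $\xi$ is a character. If $\sigma$ is a cuspidal representation of $\U_m$, then
\[ b(\Pi,\sigma)=\begin{cases} b(\tau,\sigma)&\text{if } r\geq1;\\ b(\sigma,\tau)&\text{if } r=0.\end{cases} \]
\end{lemma}

\begin{proof}
We have $\Pi=\bigoplus\Pi_\ell$, summed over the isotropic lines $\ell$ in $W$, and $N_\ell$ acts trivially on $\Pi_\ell$. The $H$-orbit of $\ell$ contributes $\dim\Hom_{H_\ell}(\Pi_\ell\otimes\sigma,\nu)$, where $H_\ell$ is the stabilizer. Lines in $W_0$ contribute nothing, since $\sigma$ is cuspidal.

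If $r=0$, the other lines are the $k(z_0+w)$ with $w\in W_0$ and $\la w,w\ra=-1$. They form one orbit, with stabilizer $\U(W_0\cap w^\perp)=\U(\ell^\perp/\ell)$. This orbit contributes $b(\sigma,\tau)$.

Let $r\geq1$. By the Bruhat decomposition, every isotropic line is $N$-conjugate to some $kz_i$ with $i\neq0$, or to a line in $V$. For $w\in X_i^\perp$, the element $C[z_i,w]$ lies in $N_{kz_i}$, and also in $N_{kw}$ if $w$ is isotropic. So by (\ref{E:root}), $\nu$ is nontrivial on $N\cap N_\ell$ when $\ell=kz_i$ with $i\geq1$, when $\ell=kz_{1-i}$ with $2\leq i\leq r$, and when $\ell$ lies in $V$ but not in $W_0$. These lines contribute nothing, and only $kz_{-r}$ remains. Its stabilizer fixes $z_r$ and $z_{-r}$, and is the Bessel subgroup of their orthogonal complement. This orbit contributes $b(\tau,\sigma)$.
\end{proof}

\begin{thm}\label{T:finite}
If $n\leq q+1$, then $d(n,m)=1$. Consequently, for regular $\alpha$ and $\beta$,
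\[ b(\alpha,\beta)=\begin{cases}1&\text{if there is no coincidence;}\\ 0&\text{otherwise.}\end{cases} \]
\end{thm}

\begin{proof}
The case $m=0$ is (c) of \S 3. Let $m\geq1$, and assume the theorem for smaller $n$. If the coincidences of two lists $\alpha$ and $\beta$ form a matching of size $c$, Proposition \ref{P:match} and the binomial theorem give
\begin{equation}\label{E:c}
b(\alpha,\beta)=d(n,m)-1+\delta_{c,0}.
\end{equation}
So the first assertion implies the second. Taking regular lists with $c\geq1$, we see that $d(n,m)\geq1$.

For the opposite inequality, choose a regular $\beta$. Since $m\leq q$, there is a character $\theta$ with $\theta\beta_j\neq1$ for all $j$. Choose a regular list $\gamma$ of length $n-2$ not containing $\theta$, and put
\[ \alpha=(\theta,\theta,\gamma). \]
Then (\ref{E:c}) applies, with $c$ the number of coincidences of $\gamma$ and $\beta$. The inner product of $R(\alpha)$ with itself is $2$, so $R(\alpha)=\pm\pi_1\pm\pi_2$ with $\pi_1$ and $\pi_2$ distinct and irreducible.

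Let $\eta$ be the character $(\theta\circ\det)\otimes\gamma$ of $\U_2\times T_{n-2}$. This group contains the tori $T_n$ and $\GL_1(\F_{q^2})\times T_{n-2}$. The restrictions of $\eta$ to them have Deligne--Lusztig characters $\eta(1-{\rm St})$ and $\eta(1+{\rm St})$, where ${\rm St}$ is the Steinberg character of $\U_2$. These are congruent modulo $2$. Lusztig induction to $\U_n$ is an additive map on virtual characters, and is transitive [DM, 11.5]. It follows that
\[ R(\alpha)\equiv\Pi\pmod 2, \]
where $\Pi$ is parabolically induced from $\xi\otimes R(\gamma)$ and $\xi$ is the restriction of $\eta$ to $\GL_1(\F_{q^2})$. Hence $\pi_1$ and $\pi_2$ both occur in the true representation $\Pi$. With $\sigma=R(\beta)$, we obtain
\[ b(\alpha,\beta)\leq b(\pi_1,\sigma)+b(\pi_2,\sigma)\leq b(\Pi,\sigma)=\delta_{c,0}, \]
by Lemma \ref{L:lines} and induction. By (\ref{E:c}), $d(n,m)\leq1$.
\end{proof}

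\section{Reduction to the residue field}

In this section, we return to the local field and show that only the standard pairs contribute to (\ref{E:mackey}).

\vskip 5pt

Let $x$ be a norm on a hermitian space $E$. A nonzero vector $v$ has a unique multiple $\varpi^av$ of norm $1$ or $q^{-1}$, whose class we denote by $v_x\in E_x$. Then
\[ v_x\perp w_x\quad\Longleftrightarrow\quad|\la v,w\ra|<|v|_x|w|_x. \]
The reductions of the vectors in a subspace $F$ span a subspace $F_x$ of the same dimension, so that $(F^\perp)_x=(F_x)^\perp$. All subspaces of $E_x$ below are graded, and for a totally isotropic $Y=Y^0\oplus Y^1$ we put $N_Y=N_{Y^0}\times N_{Y^1}$. A cuspidal representation of $\U(E_x^0)\times\U(E_x^1)$ has no nonzero $N_Y$-invariant linear form when $Y\neq0$.

\begin{lemma}\label{L:lift}
Let $Y\subset E_x$ be totally isotropic. Let $S$ and $S'$ be $k^\times$-stable sets of vectors whose reductions span $Y$ and $Y^\perp$. Then every element of $N_Y$ is the reduction of some $C(D)\in K_x$, where $D$ is a sum of operators $[v,w]$ with $v\in S$, $w\in S'$ and $|v|_x|w|_x=1$.

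In particular, if $F\subset E$ is totally isotropic, then $N_F\cap K_x$ maps onto $N_{F_x}$.
\end{lemma}

\begin{proof}
If $v_x$ and $w_x$ have the same degree, we can scale $v$ by a power of $\varpi$ so that $|v|_x|w|_x=1$. Then $[v,w]$ has operator norm at most $1$ and induces $[v_x,w_x]$ on $E_x$. So each element of $N_Y$ is the Cayley transform of the reduction of some $D$ as stated. This reduction is nilpotent, so $1+\lambda D$ and $1-\bar\lambda D$ preserve $x$.
\end{proof}

The next lemma compares two norms on $V=W_0\oplus ke$, where $e=z_0$. We write $y$ both for a norm on $W_0$ and for its extension, but $K_y$ and $K_y^+$ are always subgroups of $\U(W_0)$.

\begin{lemma}\label{L:two}
Let $x$ be a norm on $V$ different from $y$. Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a totally isotropic $Y\neq0$ in $(W_0)_y$ such that every element of $N_Y$ lifts to $K_y\cap K_x^+$.
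\item There is a totally isotropic $Y$ in $V_x$, containing $e_x$, such that every element of $N_Y$ lifts to $K_x\cap K_y^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda>1$ be the largest of the ratios $|v|_x/|v|_y$ and $|v|_y/|v|_x$. Call $v\neq0$ {\em $x$-long} if $|v|_x=\Lambda|v|_y$, and let $Y(x)\subset V_x$ be spanned by the reductions of the $x$-long vectors. Define $y$-long vectors and $Y(y)\subset V_y$ in the same way. We make two observations, both of which also hold with $x$ and $y$ interchanged.

\vskip 5pt

\noindent (1) {\em A vector $w$ is $y$-long if and only if $w_x\notin Y(x)^\perp$.}

If $v$ is $x$-long and $v_x\not\perp w_x$, then $\Lambda|v|_y|w|_x=|\la v,w\ra|\leq|v|_y|w|_y$, so $w$ is $y$-long. Conversely, if $w$ is $y$-long, choose $v\neq 0$ with $|\la v,w\ra|=|v|_y|w|_y$. Then
\[ |\la v,w\ra|=\Lambda|v|_y|w|_x\geq|v|_x|w|_x\geq|\la v,w\ra|, \]
so $v$ is $x$-long and $v_x\not\perp w_x$.

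It follows that long vectors of both kinds exist. Since no vector is of both kinds, $Y(x)$ and $Y(y)$ are nonzero and totally isotropic.

\vskip 5pt

\noindent (2) {\em If $e_x\notin Y(x)$, then $Y(y)$ is spanned by reductions of $y$-long vectors in $W_0$.}

Choose $u$ with $u_x\in Y(x)^\perp$ and $u_x\not\perp e_x$, scaled so that $\la u,e\ra=1$. Then $|u|_x|e|_x=1$, and $u$ is not $y$-long. If $v$ is $y$-long, the vector $u'=\la v,e\ra u$ therefore satisfies
\[ |u'|_x\leq|v|_x,\qquad |u'|_y<\Lambda|v|_x=|v|_y. \]
So $v-u'\in W_0$ is $y$-long and has the same reduction in $V_y$ as $v$.

\vskip 5pt

Suppose now that $e_x\notin Y(x)$. By (2), we may apply Lemma \ref{L:lift} to $Y=Y(y)\subset(W_0)_y$, taking for $S$ the $y$-long vectors of $W_0$. By (1), we may take for $S'$ the nonzero vectors of $W_0$ which are not $x$-long. Each term $[v,w]$ of $D$ then has
\[ |v|_x|w|_x<|v|_y|w|_y=1. \]
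Hence $C(D)\in K_x^+$, and (i) holds.

Suppose instead that $e_x\in Y(x)$, and put $Y=Y(x)$. The vector $e_y$ is anisotropic, so it is not in $Y(y)$. By (2), $Y$ is spanned by reductions of $x$-long vectors of $W_0$. Also $Y^\perp\subset e_x^\perp=(W_0)_x$, so by (1), $Y^\perp$ is spanned by reductions of vectors of $W_0$ which are not $y$-long. Apply Lemma \ref{L:lift} in $V$ to these two sets of vectors. Each term of $D$ has $v,w\in W_0$ and $|v|_y|w|_y<1$. Hence $C(D)\in K_y^+$, and (ii) holds.
\end{proof}

\begin{prop}\label{P:coset}
If the factor of {\rm (\ref{E:mackey})} indexed by $(x,y)$ is nonzero, then $(x,y)$ is $N$-conjugate to a standard pair.
\end{prop}

\begin{proof}
We first move $x$ by $N$ so that it is the maximum of its restrictions to $V$ and to the lines $kz_i$ with $i\neq0$. This is the Iwasawa decomposition. Explicitly, if $r\geq 1$, choose $u$ with $\la u,z_r\ra=1=|u|_x|z_r|_x$, and make it isotropic by subtracting $\lambda\la u,u\ra z_r$. After applying an element of $N_{X_r}$, we may assume that $u=z_{-r}$. The projections $v\mapsto\la v,z_{\mp r}\ra z_{\pm r}$ then do not increase the norm, and we continue in the orthogonal complement of $z_r$ and $z_{-r}$. In the end, $x$ restricts to a norm on $V$, and $|z_i|_x|z_{-i}|_x=1$ for $i\geq1$.

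\vskip 5pt

Let $\phi$ be a nonzero linear form in the given factor. We claim that
\[ |z_0|_x=|z_1|_x=\cdots=|z_r|_x. \]
If $|z_{i-1}|_x<|z_i|_x$, then $|\la hz_{i-1},z_{-i}\ra|<1$ for $h\in K_x$, so $\nu$ is trivial on $N_{X_i}\cap K_x$. By Lemma \ref{L:lift}, $\phi$ is invariant under $N_{(X_i)_x}$, contradicting the cuspidality of $\rho_x$. If $|z_{i-1}|_x>|z_i|_x$, choose $w$ in $kz_{1-i}$ (or in $V$, if $i=1$) with $|z_{i-1}|_x|w|_x=1$ and $\psi(\la z_{i-1},w\ra)\neq1$. Then $C[z_i,w]$ lies in $N\cap K_x^+$, so it acts trivially on $\rho_x\otimes\rho_y$. But $\nu$ is nontrivial on it by (\ref{E:root}), which is again a contradiction.

\vskip 5pt

It remains to show that $x=y$ on $V$, for then $|z_i|_x=1$ for all $i$ and $(x,y)$ is standard. If not, Lemma \ref{L:two} applies. In case (i), $\phi$ is invariant under $N_Y$ acting on $\rho_y$ alone, contradicting the cuspidality of $\rho_y$.

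In case (ii), let $Y'=Y\oplus(X_1)_x\subset W_x$. An element of $N_{Y'}$ acts trivially on $(X_1)_x$, and induces an element of $N_Y$ on $(X_1)_x^\perp/(X_1)_x=V_x$. By the two lemmas, it is the reduction of a product $hg$ with
\[ h\in N_{X_1}\cap K_x,\qquad g\in K_x\cap K_y^+. \]
It fixes $e_x\in Y'$, and $ge=e$, so $|he-e|_x<|e|_x$. If $r\geq1$, this gives
\[ |\la he,z_{-1}\ra|<|e|_x|z_{-1}|_x=1, \]
while if $r=0$ then $h=1$. In either case $\nu(hg)=1$, and $g$ acts trivially on $\rho_y$. Thus $\phi$ is invariant under $N_{Y'}$ acting on $\rho_x$ alone, contradicting the cuspidality of $\rho_x$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:main}:} By Proposition \ref{P:coset}, the dimension of $\Hom_H(\pi_{I,J},\nu)$ is $0$ if $|I|\neq|J|$, and is given by (\ref{E:standard}) otherwise. The first factor of (\ref{E:standard}) is $1$ if $I=J\subset\{1,\dots,p\}$, and $0$ if not. For such $I$ and $J$, Theorem \ref{T:finite} shows that the second factor is $1$ if $I=\{1,\dots,p\}$, and $0$ if not. \qed

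\begin{thebibliography}{GGP2}

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, {\em Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434.

\bibitem[BP]{BP} R. Beuzart-Plessis, {\em Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires}, Compos. Math. 151 (2015), 1309--1371.

\bibitem[DR]{DR} S. DeBacker and M. Reeder, {\em Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. 169 (2009), 795--901.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, {\em Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM]{DM} F. Digne and J. Michel, {\em Representations of finite groups of Lie type}, London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem[FQ]{FQ} A. Fr\"ohlich and J. Queyrut, {\em On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. 20 (1973), 125--138.

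\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, {\em Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

\bibitem[GGP2]{GGP2} W. T. Gan, B. H. Gross and D. Prasad, {\em Restrictions of representations of classical groups: examples}, Ast\'erisque 346 (2012), 111--170. Numbering follows arXiv:0909.2993.

\bibitem[GR]{GR} B. H. Gross and M. Reeder, {\em From Laplace to Langlands via representations of orthogonal groups}, Bull. Amer. Math. Soc. 43 (2006), 163--205.

\bibitem[LW]{LW} D. Liu and Z. Wang, {\em Descents of unipotent representations of finite unitary groups}, arXiv:1904.08188.

\bibitem[R]{R} M. Reeder, {\em On the restriction of Deligne--Lusztig characters}, J. Amer. Math. Soc. 20 (2007), 573--602.

\bibitem[Sh1]{Sh1} F. Shi, {\em Periods of Deligne--Lusztig characters associated to spherical varieties}, arXiv:2409.16853.

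\bibitem[Sh2]{Sh2} F. Shi, {\em Twisted periods of Deligne--Lusztig characters on spherical varieties, shifted cotangent bundles, and twisted little Weyl groups}, arXiv:2612.42085.

\bibitem[T]{T} J. Tate, {\em Number theoretic background}, Proc. Sympos. Pure Math. 33, part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[W]{W} Z. Wang, {\em Lusztig correspondence and the finite Gan--Gross--Prasad problem}, arXiv:2104.14473.

\end{thebibliography}

\end{document}
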